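\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\title{\Large\sc The classification of orthogonal pairs in $sl(6,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Two Cartan subalgebras of $sl(n,\C)$ form an {\em orthogonal pair} if the Killing pairing between them is zero. Such pairs are the building blocks of orthogonal decompositions \cite{KT}. A pair is encoded by the transition matrix between the two eigenbases, called a {\em generalized Hadamard} or {\em type II} matrix. If the entries have modulus one, it is a complex Hadamard matrix and describes a pair of mutually unbiased bases \cite{BTSW}.

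Orthogonal pairs are classified for $n\le 5$, see \cite{KT}, \cite{No}, and \cite{Ha} for the unitary case. For $n=6$, Karlsson \cite{Ka} found a 3-parameter family of complex Hadamard matrices, and Sz\"oll\H{o}si \cite{Sz} gave a construction depending on 4 parameters. Bondal and Zhdanovskiy \cite[Theorems 17 and 22]{BZ}, \cite{BZ2} proved that the moduli space $X(6,6)$ of orthogonal pairs has a 4-dimensional component through the standard pair, and deduced that there is a real 4-dimensional family of mutually unbiased bases.

The unitary problem has recently been solved by C\'ardenes Wuttig and Tindall \cite{CT1}, \cite{CT2}. They reconstruct every complex Hadamard matrix of order 6 from four phases, and show that the equivalence classes other than that of Tao's isolated matrix \cite{Tao} form a connected space. These results concern a compact real locus in $X(6,6)$. They do not control the components and the singular points which miss this locus, and such components exist: the Potts matrices (cf. \cite{CG}) are examples.

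In this paper we determine the whole of $X(6,6)$. Our main result, Theorem \ref{main}, is the following.

\medskip
{\em The scheme $X(6,6)$ is smooth. It is the disjoint union of one irreducible 4-dimensional variety $M$ and $2880$ isolated points. Up to equivalence, the isolated points are Tao's matrix and the two Potts matrices. A generalized Hadamard matrix $A=(a_{ij})$ belongs to $M$ if and only if}
$$
(\det A)^6=-6^{18}\prod_{i,j}a_{ij}.
$$

Thus the family of Bondal and Zhdanovskiy contains all orthogonal pairs in $sl(6,\C)$, with exactly three exceptions. We also show that $M$ is not unirational, and give a counterexample to the expectation in \cite{BZ} that three orthogonal rows can always be completed to six. The proofs use no computer calculations. They do not rely on the existence theorem of \cite{BZ}, of which we obtain a short new proof, or on the unitary classification.

The main tool is a system of explicit vector fields on $X(6,6)$. It was observed in \cite{BZ1} that orthogonal pairs are the intersection points of two Lagrangian subvarieties. For every splitting of the rows into two triples, we use the invariant 5-form on $gl(3)$ to construct a function which vanishes on both. Its Hamiltonian flow preserves the intersection. One of the two vanishings comes from a change of sign in products along cycles of length 5; Haagerup's trick \cite{Ha} uses cycles of length 3 in a similar way. At the standard pair, these fields and their transposes span the tangent space. This produces $M$.

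Next we project to the moduli space $X(3,6)$ of triples of rows, as in \cite{BZ}. Where one of the fields is non-zero, the corresponding triple has only one completion, even if degenerate completions are allowed. A limit argument then puts the point into $M$. It remains to find the common zeros of the fields. This is a problem about fifteen planes in a 5-dimensional vector space, and it leads to the matrices of Tao and Potts.

In the last section we return to mutually unbiased bases.

\section{Algebraic preliminaries}

\subsection{Orthogonal pairs and generalized Hadamard matrices}\label{defs}

For a vector or a matrix $x$ with non-zero entries, $x^-$ denotes the entrywise inverse. Vectors are multiplied entrywise, and $x\cdot y=\sum x_jy_j$ is the standard bilinear form. We write $\delta_j$ for the standard basis of $\C^6$ and $\one$ for $\sum\delta_j$.

{\bf Definition.} A matrix $A$ with six columns, non-zero entries and rows $a_i$ is {\em generalized Hadamard} if its rows are {\em orthogonal} in the following sense:
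\begin{equation}\label{had}
a_i\cdot a_k^-=0\qquad\mbox{for all } i\ne k.
\end{equation}
Two matrices are {\em equivalent} if they differ by rescaling and permuting rows and columns.

A square matrix is generalized Hadamard exactly when $A^{-1}=\frac16(A^-)^T$, so in this case the equations are invariant under transposition. Every matrix can be rescaled to a unique {\em dephased} one, whose first row and first column consist of ones. Let $X(k,6)$ be the scheme of dephased $k\times 6$ matrices defined by (\ref{had}), and put $X=X(6,6)$. Any generalized Hadamard matrix represents a point of the corresponding scheme. Permutations of rows, permutations of columns and transposition generate a finite group $G$ acting on $X$.

Recall the relation to Cartan subalgebras \cite[Section 2]{BZ}. An orthogonal pair is given by two complete systems $\{p_i\}$, $\{q_j\}$ of orthogonal rank 1 projectors with $\Tr p_iq_j=\frac16$. Choose a basis in which the $q_j$ are the diagonal matrix units. Then $p_i$ has $\frac16$ on the diagonal, so
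\begin{equation}\label{proj}
p_i=\tfrac16\,(a_i^-)^Ta_i
\end{equation}
for a row $a_i$, unique up to a scalar. The relations $p_ip_k=0$ become (\ref{had}). Thus conjugacy classes of ordered orthogonal pairs are the orbits of $\Sy_6\times\Sy_6$ on $X$.

\subsection{Examples and the potential}\label{examples}

Consider the function
$$
\kappa(A)=\frac{(\det A)^6}{6^{18}\prod a_{ij}}.
$$
Up to a constant factor, it is the sixth power of the potential of \cite{BZ1}. It is invariant under equivalence. Its logarithmic differential $\sum(6(A^{-1})_{ji}-a_{ij}^{-1})\,da_{ij}$ vanishes at generalized Hadamard matrices, so $\kappa$ is locally constant on $X$.

Let $\epsilon$ and $\zeta$ be primitive roots of unity of orders 6 and 3. Put $\tau=-2+\sqrt3$, so that $\tau+\tau^{-1}=-4$.

The {\em Fourier matrix} $F=(\epsilon^{ij})$, $i,j\in\Z/6$, represents the standard pair. It is equivalent to the tensor product of the Fourier matrices of orders 2 and 3. The latter has determinant $216$ and product of entries $-1$. Hence $\kappa(F)=-1$.

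{\em Tao's matrix} $S$ is obtained from the circulant with first row $(1,\zeta,\zeta^2,\zeta^2,\zeta)$ by adding a row and a column of ones. The circulant has eigenvalue $-1$ on constant vectors, and two double eigenvalues $(3\pm\sqrt{-15})/2$. Hence $\det S=-6\cdot 6^2$ and $\kappa(S)=1$.

The {\em Potts matrices} $W_\pm$ have $\tau^{\pm1}$ on the diagonal and 1 elsewhere. We have $\det W_+=(\tau-1)^5(\tau+5)=-216\tau^2$, and similarly for $W_-$. Hence $\kappa(W_\pm)=\tau^{\pm6}$.

\subsection{Planes attached to pairs of rows}

Let $V=\one^\perp\subset\C^6$. For two distinct rows of a generalized Hadamard matrix put
$$
u_{ik}=a_ia_k^-\in V,\qquad L_{ik}=\langle u_{ik},u_{ki}\rangle,\qquad
\omega_{ik}=u_{ik}\wedge u_{ki}=-\omega_{ki}.
$$
Both $L_{ik}$ and $\omega_{ik}$ are invariant under rescaling.

{\bf Definition.} Rows $i$ and $k$ form a {\em real pair} if $u_{ik}$ is proportional to a permutation of $(1,1,1,-1,-1,-1)$. Real pairs of columns of a square matrix are defined in the same way.

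The pair is real as soon as $u_{ik}$ takes only two values. Indeed, if the values $\alpha,\beta$ have multiplicities $m$ and $6-m$, then (\ref{had}) gives $\alpha/\beta=\beta/\alpha=-(6-m)/m$, whence $m=3$. In particular, the pair is real if and only if $\omega_{ik}=0$. Otherwise $L_{ik}$ is a plane.

The first order deformation $\dot a_i=t_ia_i$ preserves (\ref{had}) if and only if $t_i-t_k$ is orthogonal to $L_{ik}$ for all $i\ne k$. By rescaling the rows we can take $t_i\in V$, and rescaling the columns adds the same vector to all $t_i$. So the tangent space to the moduli scheme at $A$ is
\begin{equation}\label{tangent}
T_A=\{(t_i):\ t_i\in V,\ \ t_i-t_k\perp L_{ik}\ \mbox{ for all } i\ne k\}\,/\,V.
\end{equation}

Let $A$ be square and fix $i$. Since $u_{ik}\cdot u_{mi}=a_m\cdot a_k^-$, the families $\{u_{ik}\}_{k\ne i}$ and $\{\frac16u_{ki}\}_{k\ne i}$ are dual bases of $V$. Therefore the tensor $\sum_{k\ne i}u_{ik}\otimes u_{ki}$ is symmetric and does not depend on $i$. The symmetry gives
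\begin{equation}\label{skew}
\sum_{k\ne i}\omega_{ik}=0.
\end{equation}
From now on, $I$ denotes a triple of rows and $I'$ its complement. Equate the sums of the above tensors over $i\in I$ and over $i\in I'$, and take symmetric parts. The mixed terms cancel, and we get
\begin{equation}\label{sym}
\sum_{i,k\in I,\ i\ne k}u_{ik}\otimes u_{ki}=\sum_{i,k\in I',\ i\ne k}u_{ik}\otimes u_{ki}.
\end{equation}

\subsection{The Fourier family}

Let $\lambda_i\in\C^*$, $i\in\Z/6$, satisfy $\lambda_{i+3}=\lambda_i$. The generalized Hadamard matrix $F(\lambda)$ has entries $\epsilon^{ij}$ for even $j$ and $\lambda_i\epsilon^{ij}$ for odd $j$. This is the complexification of the usual Fourier family \cite{TZ}. It is preserved by the following operations:
\begin{itemize}
\item exchanging the rows $i$ and $i+3$, which changes the sign of $\lambda_i$;
\item shifting the odd columns cyclically, which multiplies each $\lambda_i$ by $\epsilon^{2i}$.
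\end{itemize}

\begin{Lemma}\label{realpair}
A point of $X$ with a real pair of rows is equivalent to some $F(\lambda)$.
\end{Lemma}
\begin{proof}
Take the two rows to be $\one$ and $(1,1,1,-1,-1,-1)$. In each half of any other row, the entries sum to zero, and so do their inverses. Hence each half is proportional to $(1,\zeta,\zeta^2)$ or to $(1,\zeta^2,\zeta)$; call this its type. Two rows whose types agree in exactly one half are not orthogonal. So, after a permutation of the last three columns, the two halves of each of the four rows have the same type. Rows of one type lie in a 2-dimensional space, so there are two rows of each type. Rescale two rows of one type so that their first halves agree. By orthogonality, their second halves are opposite. This is the shape of $F(\lambda)$.
\end{proof}

\section{The moduli space $X(3,6)$}

\subsection{Regular and mobile triples}

For a triple $I=\{i,k,m\}$ of orthogonal rows put
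$$
L_I=L_{ik}+L_{km}+L_{mi},\qquad e_i=\omega_{ki}\wedge\omega_{im}\in\Lambda^4V.
$$
The element $e_i$ does not change if $k$ and $m$ are exchanged. In this section $I=\{1,2,3\}$.

{\bf Definition.} A triple without real pairs is {\em regular} if $L_{12}\cap L_{23}\cap L_{31}=0$. A triple without real pairs is {\em mobile} if $e_1,e_2,e_3$ are not all equal.

A mobile triple is regular, because a common non-zero vector of the three planes makes all $e_i$ vanish. Regular triples form an open subset $X_o\subset X(3,6)$.

\begin{Lemma}\label{smooth3}
$X_o$ is smooth of pure dimension 4.
\end{Lemma}
\begin{proof}
It is given by 6 equations in a 10-dimensional torus. A linear relation between their differentials is a choice of $w_{ik}\in L_{ik}$ with
$$
(t_1-t_2)\cdot w_{12}+(t_2-t_3)\cdot w_{23}+(t_3-t_1)\cdot w_{31}=0
$$
for all $t_i\in V$. Then $w_{12}=w_{23}=w_{31}$, and this vector is zero by regularity.
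\end{proof}

\begin{Lemma}\label{smallspan}
If a triple has no real pair and $\dim L_I\le 3$, then its six columns lie on at most four lines through the origin of $\C^3$.
\end{Lemma}
\begin{proof}
Let $v_j$ be the columns. Any five of them span $\C^3$. Otherwise $\sum c_ia_i=\delta_m$ for some $c_i$ and $m$. Pairing with $a_k^-$ gives $6c_k=a_{km}^{-1}$, and then the $m$-th coordinate of the left hand side is $\frac12$, which is absurd. The same holds for the $v_j^-$.

The entries of the matrices $v_j(v_j^-)^T$, regarded as functions of $j$, span $\langle\one\rangle\oplus L_I$. So these six matrices span a space of dimension at most 4. Suppose that five columns are pairwise non-proportional. The corresponding matrices satisfy a linear relation; let $K$ be its support. By Sylvester's rank inequality,
$$
{\rm rk}\,(v_j)_{j\in K}+{\rm rk}\,(v_j^-)_{j\in K}\le |K|.
$$
Both ranks are at least 2, and they equal 3 if $|K|=5$. Hence $|K|=4$ and both ranks are 2. The four points $v_j\in\PP^2$, $j\in K$, lie on a line and on a conic $d_1z_2z_3+d_2z_1z_3+d_3z_1z_2=0$. The conic must be degenerate, so $d_1d_2d_3=0$, say $d_3=0$.

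Then $u_{12}$ is constant on $K$, and $u_{13}$ takes four values there. The 3-dimensional space $\langle\one\rangle\oplus L_{12}$ contains a plane of vectors vanishing on $K$, while $\one,u_{13},u_{31}$ are independent on $K$. Hence $\dim(\langle\one\rangle\oplus L_I)\ge5$, a contradiction.
\end{proof}

The next lemma will give the uniqueness of completions.

\begin{Lemma}\label{unique}
Consider a mobile triple. Let ${\cal A}$ be a 3-dimensional space of commuting $3\times 3$ matrices which contains the identity. If $\sum_{i\ne k}c_{ki}u_{ik}=0$ for all $c\in{\cal A}$, then ${\cal A}$ is the space of diagonal matrices.
\end{Lemma}
\begin{proof}
Suppose that ${\cal A}$ contains a non-scalar diagonal matrix. Every $c\in{\cal A}$ commutes with it, so the off-diagonal part of $c$ is supported on one pair of positions $(i,k)$, $(k,i)$. As $u_{ik}$ and $u_{ki}$ are independent, $c$ is diagonal.

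Otherwise there are $c,c'\in{\cal A}$ with independent off-diagonal parts. Let $U$ be a 6-dimensional space with basis $f_{ik}$, $i\ne k$, and define $\phi:U\to V$ by $\phi(f_{ik})=u_{ik}$. The independent vectors $z=\sum c_{ki}f_{ik}$ and $z'=\sum c'_{ki}f_{ik}$ lie in the kernel of $\phi$. So $\Lambda^4\phi$ factors through the line $\Lambda^4(U/\langle z,z'\rangle)$, and the image of $y\in\Lambda^4U$ depends only on $y\wedge z\wedge z'$.

Put $g_{ik}=f_{ik}\wedge f_{ki}$ and $[ik]=c_{ki}c'_{ik}-c_{ik}c'_{ki}$. Then $e_1$ is the image of $g_{31}\wedge g_{12}$, and
$$
g_{31}\wedge g_{12}\wedge z\wedge z'=[23]\ g_{12}\wedge g_{23}\wedge g_{31}.
$$
The same holds after cyclic permutations of the indices. The vanishing of the diagonal of $cc'-c'c$ reads $[12]=[23]=[31]$. Hence $e_1=e_2=e_3$, a contradiction.
\end{proof}

\subsection{Irreducibility}

Let $N\subset(\C^*)^6/\C^*$ be the variety $\sum x_j=\sum x_j^{-1}=0$. It is an open subset of the Barth--Nieto quintic \cite{BN}, and it is an irreducible threefold. To see this, put $s=\sum_{j\le4}x_j$ and $s'=\sum_{j\le4}x_j^{-1}$. Where $ss'\ne0$, the coordinates $x_5,x_6$ are the roots of $z^2+sz+s/s'$, whose discriminant is not a square. The rest of $N$ is given by $s=s'=x_5+x_6=0$. It has dimension 2, whereas every component of $N$ has dimension at least 3.

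\begin{Lemma}\label{general}
For general $x\in N$, every triple of orthogonal rows $\one,x,y$ is regular.
\end{Lemma}
\begin{proof}
We assume that the $x_j$ are distinct, that no three of them sum to zero, and that the even part of the polynomial $\prod(z-x_j)$ has no multiple root. These open conditions hold for $x=(1,-1,2,-2,5,-5)$.

The rows $\one,x$ do not form a real pair. A real pair containing $y$ would force three of the $x_j$ to sum to zero. Suppose that the three planes have a common non-zero vector
$$
w=\alpha x+\alpha'x^-=\beta y+\beta'y^-=\gamma\, xy^-+\gamma' yx^-.
$$
Put $r=\beta y-\gamma'yx^-=\gamma\, xy^--\beta'y^-$. Then
$$
(\beta\one-\gamma'x^-)(\gamma x-\beta'\one)=r^2,\qquad \beta\gamma x-\beta'\gamma'x^-=wr.
$$
Hence every $x_j$ is a root of
$$
\rho(z)=(\beta\gamma z-\beta'\gamma'z^{-1})^2-(\alpha z+\alpha'z^{-1})^2(\beta-\gamma'z^{-1})(\gamma z-\beta').
$$
The polynomial $z^3\rho(z)$ has degree at most 6, and its even part is
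$$
-(\alpha z^2+\alpha')^2(\beta\gamma z^2+\beta'\gamma').
$$
By the assumption on $x$, it cannot be a non-zero multiple of $\prod(z-x_j)$. So $\rho=0$. The even part gives $\beta\gamma=\beta'\gamma'=0$, and then $(\beta-\gamma'z^{-1})(\gamma z-\beta')=0$ identically. Thus $\beta=\gamma'=0$ or $\gamma=\beta'=0$. In both cases the last two expressions for $w$ show that $x$ is constant, which is impossible.
\end{proof}

The irreducibility of $X(3,6)$ is part of \cite[Theorem 9]{BZ}. We give a different proof of the statement that we need.

\begin{Proposition}\label{irr}
$X_o$ is irreducible, and $u_{21}:X_o\to N$ is dominant.
\end{Proposition}
\begin{proof}
We first show that the fiber $C$ of $u_{21}$ over a general $x\in N$ is an irreducible curve. Consider two 3-dimensional subspaces of $\PP^5$:
$$
\Pi=\{y:\ y\cdot\one=y\cdot x^-=0\},\qquad \Pi'=\{z:\ z\cdot\one=z\cdot x=0\}.
$$
Since the $x_j$ are distinct, every point of $\Pi$ or $\Pi'$ has at least three non-zero coordinates. Let $R$ be the closure of the image of $\Pi$ under $y\mapsto y^-$. It is an irreducible threefold. The intersection of an irreducible projective variety of dimension $d$ with a linear subspace of codimension less than $d$ is connected \cite[Theorem 3.3.3]{La}. So $R\cap\Pi'$ is connected and non-empty. By Lemma \ref{general}, its intersection with the torus is isomorphic to $C$. By Lemma \ref{smooth3} and generic smoothness, $C$ is smooth of pure dimension 1.

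Let $z\in R\cap\Pi'$ have a zero coordinate. Any five coordinates on $\Pi$ satisfy a linear relation with all coefficients non-zero. Clearing denominators, we see that among five coordinates of a point of $R$ there cannot be exactly one zero. Hence $z$ has exactly three non-zero coordinates, say $z_1,z_2,z_3$. Write $\Pi$ as $y_m=c_my_4+\ell_m(y_1,y_2,y_3)$, $m=5,6$, where $c_m\ne0$. Near $z$, the variety $R$ is the graph
$$
z_m=\frac{z_4}{c_m+z_4\,\ell_m(z_1^{-1},z_2^{-1},z_3^{-1})},\qquad m=5,6.
$$
It is smooth and locally contains the plane $z_4=z_5=z_6=0$. The two equations of $\Pi'$ are independent on this plane, so $R\cap\Pi'$ is a smooth curve at $z$, and there are only finitely many such points $z$. Thus $R\cap\Pi'$ is a connected smooth curve, and $C$ is irreducible.

The components of $X_o$ are disjoint, so exactly one of them dominates $N$ via $u_{21}$. By (\ref{tangent}), the kernel of the differential of $u_{21}$ is the orthogonal complement of $L_{13}+L_{23}$ in $V$. Hence the differential has rank 3 exactly where $e_3\ne0$. So there is exactly one component on which $e_3$ is not identically zero. The same holds for $e_1$ and $e_2$. Three consecutive rows of $F$ form a mobile triple in which two of the $e_i$ are non-zero, see (\ref{eF}) below. By permuting these rows we see that the three components coincide.

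On any other component all $e_i$ vanish. Then the three planes meet pairwise and have no common non-zero vector, so $\dim L_I\le3$. By Lemma \ref{smallspan}, the dephased triple has at most four distinct columns. For a fixed partition of the columns into groups of sizes $m_1,\dots,m_4$, each of its last two rows lies on the curve $\sum m_jx_j=\sum m_jx_j^{-1}=0$ in $(\C^*)^4/\C^*$. Such a component would have dimension at most 2, contrary to Lemma \ref{smooth3}.
\end{proof}

\section{The 4-dimensional component of $X(6,6)$}

\subsection{Hamiltonian vector fields}

For $y\in\Lambda^5\C^6$, let $[y]$ be the coefficient of $\delta_1\wedge\dots\wedge\delta_5$. This functional is non-zero on the line $\Lambda^5V$. So we have an isomorphism $*:\Lambda^4V\to V$ defined by $x\cdot(*\theta)=[x\wedge\theta]$ for $x\in V$.

Fix a splitting of the six rows into triples $I$ and $I'$. If $\{i,k,m\}$ is one of these two triples, put
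$$
\theta_i=e_k+e_m-2e_i,
$$
where the $e$'s are those of that triple. The three elements $\theta_i$ of a triple vanish if and only if its three elements $e_i$ are equal.

\begin{Theorem}\label{flow}
There is a local holomorphic flow on the set of $6\times6$ generalized Hadamard matrices whose velocity, in the notation of (\ref{tangent}), is $t_i=*\theta_i$, $i=1,\dots,6$.
\end{Theorem}
\begin{proof}
Consider the alternating form on $gl(3)$
$$
\Phi(Q_1,\dots,Q_5)=\frac15\sum_{\sigma\in\Sy_5}{\rm sgn}(\sigma)\Tr Q_{\sigma(1)}\cdots Q_{\sigma(5)}.
$$
It vanishes if one argument is the identity, because the alternated trace of a product of four matrices is zero. If $c=(c_{ik})$ is the matrix of coordinate 1-forms, then $\Phi=\frac15\Tr c^5$. The monomials of $\Tr c^5$ correspond to closed walks of length 5 on $\{1,2,3\}$ with no repeated oriented edge. Every such walk contains a loop, since five distinct roots of $sl(3)$ never sum to zero. The closed walks of length 4 from the vertex 1 without loops and repeated edges are $12131$, $13121$, $12321$ and $13231$. Put $\eta_{ik}=c_{ik}\wedge c_{ki}$. Modulo monomials with at least two diagonal factors, we obtain
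\begin{equation}\label{phi}
\Phi\equiv\sum_{i=1}^3 c_{ii}\wedge(\eta_{ik}\wedge\eta_{km}+\eta_{im}\wedge\eta_{mk}-2\,\eta_{ki}\wedge\eta_{im}),
\end{equation}
where $\{i,k,m\}=\{1,2,3\}$.

Now take the space of pairs $(A,B)$ of $6\times6$ matrices with the symplectic form $\sum da_{ij}\wedge db_{ij}$. The submanifolds
$$
\Gamma_1=\{a_{ij}b_{ij}=1\mbox{ for all }i,j\},\qquad \Gamma_2=\{B^TA=6\}
$$
are Lagrangian, as they are the graphs of $d\sum\log a_{ij}$ and of $6\,d\log\det A$. Their intersection is the set of generalized Hadamard matrices. For every column $j$ define two $3\times 3$ matrices
$$
Q_j=(a_{ij}b_{kj})_{i,k\in I},\qquad Q_j'=(a_{ij}b_{kj})_{i,k\in I'},
$$
and put
$$
H=\Phi(Q_1,\dots,Q_5)+\Phi(Q'_1,\dots,Q'_5).
$$

Let $g_{jl}=\sum_{i\in I}b_{ij}a_{il}$, and define $g'_{jl}$ similarly for $I'$. Then
$$
\Tr Q_{j_1}\cdots Q_{j_5}=g_{j_1j_2}\,g_{j_2j_3}\cdots g_{j_5j_1}.
$$
On $\Gamma_2$ we have $g'_{jl}=-g_{jl}$ for $j\ne l$. Since 5 is odd, $H$ vanishes on $\Gamma_2$.

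The submanifold $\Gamma_1$ is the zero locus of the vectors $\mu_i=a_ib_i-\one$. We can subtract the identity from every argument of $\Phi$. As functions of $j$, the diagonal entries of $Q_j-1$ and $Q_j'-1$ are the $\mu_i$, and the off-diagonal entries restrict to $u_{ik}$ on $\Gamma_1$. So (\ref{phi}) gives, near $\Gamma_1$,
\begin{equation}\label{Hexp}
H=\sum_{i=1}^6[\mu_i\wedge\theta_i]+O(|\mu|^2).
\end{equation}
In particular, $H$ vanishes on $\Gamma_1$.

The Hamiltonian vector field of a function which vanishes on a Lagrangian submanifold is tangent to that submanifold. Hence the flow of $H$ preserves $\Gamma_1$, $\Gamma_2$ and their intersection. On $\Gamma_1$ its velocity $\dot a_{ij}=\partial H/\partial b_{ij}$ has the form $\dot a_i=h_ia_i$, where $x\cdot h_i=[x\wedge\theta_i]$ for all $x\in\C^6$, by (\ref{Hexp}). The projection of $h_i$ to $V$ is $*\theta_i$.
\end{proof}

\begin{Lemma}\label{unram}
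Let the triple $I'$ of $A\in X$ be regular. If $(t_i)$ satisfies the conditions in (\ref{tangent}) and $t_i=0$ for $i\in I$, then all $t_i$ vanish. Thus the projection $X\to X(3,6)$ to the rows in $I$ has injective differential at $A$. If $I$ is regular too, then $\dim T_A\le 4$.
\end{Lemma}
\begin{proof}
Let $I'=\{4,5,6\}$. For $k\in I'$, the vector $t_k$ is orthogonal to $u_{ki}$ and $u_{ik}$ for all $i\in I$. For distinct $k,m\in I'$ put $y_{km}=\frac16t_k\cdot u_{km}=\frac16t_m\cdot u_{km}$. Expanding $t_k$ in the two dual bases attached to the row $k$, we get
$$
t_k=\sum_{m\in I',\ m\ne k}y_{km}u_{mk}=\sum_{m\in I',\ m\ne k}y_{mk}u_{km}.
$$
So the vectors $w_{km}=y_{km}u_{mk}-y_{mk}u_{km}\in L_{km}$ satisfy $w_{45}=w_{56}=w_{64}$. They vanish by regularity. Hence all $y_{km}$ vanish, and so do the $t_k$. The last claim follows from Lemma \ref{smooth3}.
\end{proof}

\subsection{The component of the standard pair}

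The existence statement in the next proposition is the main theorem of \cite{BZ}.

\begin{Proposition}\label{fourier}
$X$ is smooth of dimension 4 at $F$. The irreducible component $M$ through $F$ is invariant under $G$.
\end{Proposition}
\begin{proof}
Put $\chi_m=(\epsilon^{mj})_{j\in\Z/6}$, so that $u_{ik}=\chi_{i-k}$ at $F$. The triple $\{m-1,m,m+1\}$ has no real pair, and
\begin{equation}\label{eF}
e_m=0,\qquad e_{m-1}=e_{m+1}=\chi_{-1}\wedge\chi_1\wedge\chi_2\wedge\chi_{-2}.
\end{equation}
So it is mobile. Its complement has the same form, with $m+3$ in place of $m$. By Lemma \ref{unram}, $\dim T_F\le4$.

The vector $*e_{m+1}$ is a non-zero multiple of $\chi_3$. So the velocity of the corresponding flow is proportional to the matrix
$$
t_{ij}=(\epsilon^{2(i-m)}+\epsilon^{-2(i-m)})(-1)^j.
$$
For varying $m$, these matrices span $\langle\chi_2\otimes\chi_3,\ \chi_{-2}\otimes\chi_3\rangle$. The transposed flows give $\langle\chi_3\otimes\chi_2,\ \chi_3\otimes\chi_{-2}\rangle$. These four matrices are independent modulo rescalings. Composing four of the flows, we get a holomorphic map from a neighborhood of $0\in\C^4$ to $X$ with injective differential at 0. So the dimension of $X$ at $F$ is at least 4, which proves the first claim.

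The Fourier family is irreducible and contains $F$, so it lies in $M$. If $g\in G$ takes $F$ into this family, then $gF$ is a smooth point of $X$ lying on both $M$ and $gM$, whence $gM=M$. Therefore the stabilizer of $M$ contains matrix transposition, the row transpositions $(i,i+3)$ and the column cycle $(1\,3\,5)$. Hence it contains the row cycle $(1\,3\,5)$. Together with the transpositions $(i,i+3)$, this cycle generates $\Sy_6$. So the stabilizer is $G$.
\end{proof}

\subsection{Points with a mobile triple}

\begin{Proposition}\label{mobile}
Suppose that $A\in X$ has no real pair of rows and has a mobile triple of rows. Then $A\in M$, and $X$ is smooth at $A$.
\end{Proposition}
\begin{proof}
Since $M$ is $G$-invariant, we can assume that $I'=\{4,5,6\}$ is mobile. Then $I=\{1,2,3\}$ is mobile as well. Otherwise the vector $(*\theta_i)$ of Theorem \ref{flow} would vanish on $I$ but not on $I'$, contrary to Lemma \ref{unram}. The same lemma gives $\dim T_A\le4$, so it suffices to prove that $A\in M$.

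The projection of $M$ to the rows in $I$ is an immersion at $F$ and takes $F$ into $X_o$. By Proposition \ref{irr}, its image contains a dense Zariski open subset of $X_o$. So, taking all matrices dephased, we can find a sequence $A^{(n)}\in M$ whose first three rows converge to those of $A$.

Let $p_i^{(n)}$ and $p_i$ be the projectors (\ref{proj}) of $A^{(n)}$ and $A$. Then
$$
p_4^{(n)}+p_5^{(n)}+p_6^{(n)}=1-p_1^{(n)}-p_2^{(n)}-p_3^{(n)}\ \longrightarrow\ P':=p_4+p_5+p_6.
$$
After passing to a subsequence, the spaces ${\cal A}^{(n)}=\langle p_4^{(n)},p_5^{(n)},p_6^{(n)}\rangle$ converge in the Grassmannian to a 3-dimensional space ${\cal A}$. It contains $P'$ and consists of commuting matrices $c$ with constant diagonal such that $c=P'cP'$.

The matrices $E_{ki}=\frac16(a_k^-)^Ta_i$, $i,k\in I'$, are matrix units of the algebra $P'\,{\rm Mat}_6(\C)P'\simeq{\rm Mat}_3(\C)$. The diagonal of $c=\sum c_{ki}E_{ki}$ is
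$$
\tfrac16\sum_ic_{ii}\,\one+\tfrac16\sum_{i\ne k}c_{ki}u_{ik}.
$$
The second sum lies in $V$, so it vanishes for $c\in{\cal A}$. By Lemma \ref{unique}, ${\cal A}=\langle p_4,p_5,p_6\rangle$.

Choose $c^{(n)}\in{\cal A}^{(n)}$ converging to $p_4+2p_5+3p_6$. For large $n$, the spectral projectors of $c^{(n)}$ for the eigenvalues close to $1,2,3$ are $p_4^{(n)},p_5^{(n)},p_6^{(n)}$ in some order, and they converge to $p_4,p_5,p_6$. A dephased row $a_i$ is the first row of $6p_i$. Hence $A^{(n)}\to A$ after suitable permutations of the last three rows. Since $M$ is closed and $G$-invariant, $A\in M$.
\end{proof}

\begin{Corollary}\label{realM}
If $A\in X$ has a real pair of rows or of columns, then $A\in M$, and $X$ is smooth at $A$.
\end{Corollary}
\begin{proof}
By Lemma \ref{realpair} and $G$-invariance, we can assume that $A=F(\lambda)^T$. The ratio of two rows of $A$ of the same parity takes three values. So if $A$ has a real pair of rows, they have opposite parities, and $\lambda_j^2$ is proportional to $\epsilon^{2mj}$ for some $m$. The two operations on the Fourier family then make $\lambda$ constant. Thus $A$ is equivalent to $F$, and Proposition \ref{fourier} applies.

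Otherwise consider the rows $1,2,3$. The planes $L_{12}$ and $L_{23}$ lie in the 3-dimensional space of vectors with $x_{j+3}=-x_j$, while the vectors of $L_{13}$ satisfy $x_{j+3}=x_j$. Hence $e_2=0$ and $e_1\ne0$, and Proposition \ref{mobile} applies.
\end{proof}

\section{Isolated points of $X(6,6)$}

{\bf Definition.} A point $A\in X$ is {\em exceptional} if it has no real pair of rows, no real pair of columns and no mobile triple of rows.

We have shown that all other points are smooth points of $X$ which lie in $M$.

\subsection{Tao's matrix}

The following fact is well known. We include the proof, which also gives the number of points.

\begin{Lemma}\label{cube}
There are $1440$ points of $X$ all of whose entries are cube roots of unity. They form the equivalence class of $S$.
\end{Lemma}
\begin{proof}
Every row and every column other than the first contains each cube root twice. So the $5\times5$ core has exactly one entry 1 in each row and each column, which gives $5!$ possible positions. Move these entries to the diagonal by permuting columns. The other entries are $\zeta^{s_{ik}}$, where $s_{ik}=\pm1$ and $\sum_{k\ne i}s_{ik}=0$.

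Two rows $i,k$ of the core agree in exactly one column $m$, and $m\ne i,k$. Adding their row sums gives $s_{ik}+s_{ki}+2s_{im}=0$, so $s_{ik}=s_{ki}$. Hence the pairs with $s_{ik}=1$ form a 2-regular graph on five vertices, that is, one of the 12 pentagons. All the resulting matrices are permutations of $S$. Conversely, permuting and dephasing preserve the property of the entries.
\end{proof}

The second half of the next proof deals with matrices made of four generalized Hadamard blocks. For its unitary counterpart see \cite{CT1}, \cite{CT2}.

\begin{Proposition}\label{tao}
If $A$ is exceptional and $L_I+L_{I'}\ne V$ for some $I$, then $A$ is equivalent to $S$.
\end{Proposition}
\begin{proof}
Take a non-zero $d\in V$ orthogonal to $L_I+L_{I'}$, and put $D={\rm diag}(d)$. Let $J$ be the diagonal matrix with $1$ on $I$ and $-1$ on $I'$. The $(i,k)$ entry of $ADA^{-1}$ is $\frac16\,d\cdot(a_ia_k^-)$, so $ADA^{-1}$ anticommutes with $J$. Hence $D$ anticommutes with the involution $Z=A^{-1}JA$. We have
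$$
Z_{jj}=0,\qquad Z_{jl}=\frac13\sum_{i\in I}\frac{a_{il}}{a_{ij}}=-\frac13\sum_{i\in I'}\frac{a_{il}}{a_{ij}}\quad (j\ne l),
$$
and $Z_{jl}=0$ unless $d_j=-d_l$.

So $Z$ is block diagonal with respect to the level sets of $d^2$. Each block is a traceless involution, hence has even size. If there are several blocks, one of them has size 2. Then $AZ=JA$ shows that its two columns form a real pair, which is excluded. So $d^2$ is constant, and $d$ takes two opposite values three times each. This splits the columns into two triples, inside which $Z_{jl}=0$. Thus all four $3\times3$ blocks of $A$ have orthogonal columns.

Such a block has the form $(x_iy_j\zeta^{\pm ij})$, $i,j\in\Z/3$. After reindexing and rescaling we can write
$$
A=\begin{pmatrix}\zeta^{ij}& b_i\,\zeta^{ij}\\ c_j\,\zeta^{ij}& x_iy_j\,\zeta^{sij}\end{pmatrix},\qquad s=\pm1.
$$
Put $\hat b(m)=\sum_ib_i\zeta^{im}$, and similarly for $x$. Orthogonality of the columns gives
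\begin{equation}\label{blocks}
c_j\,\hat b(l-j)=-y_l\,\hat x(sl-j)\qquad\mbox{for all } j,l\in\Z/3.
\end{equation}

Suppose that $s=1$. Then $\hat b$ and $\hat x$ have the same support. If it is a single point $m$, then the column $0$ of the left half and the column $m$ of the right half are constant on $I$ and on $I'$. So they form a real pair. Otherwise the support contains two points $m$, $m+1$, and both $y_{j+m}/c_j$ and $y_{j+m+1}/c_j$ are independent of $j$. Then $y_j$ and $c_j$ are proportional to $\zeta^{nj}$ for some $n$. The row $0$ of the upper half and the row $-n$ of the lower half form a real pair. Both cases are excluded, so $s=-1$.

Now $(l-j,-l-j)$ runs over all of $(\Z/3)^2$. Since $\hat b$ and $\hat x$ are not identically zero, (\ref{blocks}) shows that they have no zeros. Taking the product of (\ref{blocks}) over $l$, and over $j$, we see that $c^3$ and $y^3$ are constant. The same argument for $A^T$ shows that $b^3$ and $x^3$ are constant. After rescaling, $b,c,y$ consist of cube roots of unity, and so does $x/\nu$ for some $\nu\in\C^*$.

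Write $b_i=\zeta^{\beta i^2+\dots}$ and $x_i=\nu\zeta^{\xi i^2+\dots}$, where the dots stand for affine functions over $\Z/3$. Here $\beta,\xi\ne0$, because $\hat b$ and $\hat x$ have no zeros. Completing the square gives
$$
\hat b(m)=(1+2\zeta^\beta)\,\zeta^{-\beta m^2+\dots},\qquad
\hat x(m)=\nu(1+2\zeta^\xi)\,\zeta^{-\xi m^2+\dots}.
$$
By (\ref{blocks}), $\zeta^{2(\beta+\xi)jl}$ is the product of a function of $j$ and a function of $l$. So $\xi=-\beta$ and $1+2\zeta^\xi=-(1+2\zeta^\beta)$. Then (\ref{blocks}) gives $\nu^3=1$, and Lemma \ref{cube} applies.
\end{proof}

\subsection{The Potts matrices}

\begin{Proposition}\label{potts}
If $A$ is exceptional and $\dim L_I\le3$ for all $I$, then $A$ is equivalent to $W_+$ or $W_-$.
\end{Proposition}
\begin{proof}
Call two columns {\em adjacent} if their ratio takes some value four times. The ratio of any two columns takes at least three values. So two adjacent columns are proportional on exactly four triples of rows, and two other columns on at most one triple. By Lemma \ref{smallspan}, on each of the 20 triples at least two pairs of columns are proportional. If $n$ is the number of adjacent pairs, then $4n+(15-n)\ge40$. Hence $n\ge9$.

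If the ratio of two columns is $(1,1,1,1,x,y)$, then $x+y=x^{-1}+y^{-1}=-4$, so $\{x,y\}=\{\tau,\tau^{-1}\}$. Thus the ratio of adjacent columns is proportional to $\tau^r=(\tau^{r_i})_i$ for a root $r=\delta_i-\delta_k$. Rescale the rows so that a given column is $\one$, and let $\tau^r$, $\tau^{r'}$ be two columns adjacent to it. For $r\cdot r'=2,1,0,-1,-2$, the sum of the entries of $\tau^{r-r'}$ equals
$$
6,\quad 0,\quad -6,\quad -6(1+\tau^{\pm1}),\quad 18
$$
respectively. By orthogonality $r\cdot r'=1$. So $r-r'$ is a root, and the two columns are adjacent.

Therefore the adjacency graph is a disjoint union of complete graphs. It has at least 9 edges, so there are five pairwise adjacent columns $\one,\tau^{r_1},\dots,\tau^{r_4}$. Roots with pairwise products 1 have the form $r_m=s(\delta_{i_m}-\delta_{i_0})$, with a common sign $s$ and distinct $i_0,\dots,i_4$. Multiply the row $i_0$ by $\tau^s$. The five columns become five columns of $W_+$ or of $W_-$. The sixth column is determined by them up to a scalar.
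\end{proof}

\subsection{Configurations of fifteen planes}

\begin{Proposition}\label{except}
Every exceptional point is equivalent to $S$, $W_+$ or $W_-$.
\end{Proposition}
\begin{proof}
For a triple $I$, denote by $e_I$ the common value of its three elements $e_i$. Multiplying (\ref{skew}) by $\omega_{mi}$, we see that the sum of $e_K$ over the triples $K$ containing a given pair $\{i,m\}$ is zero. Fix $I$, and let $\Sigma_r$ be the sum of the $e_K$ with $|K\cap I|=r$. Add up the relations for the pairs which meet $I$ in two, one and no elements. We get
$$
3\Sigma_3+\Sigma_2=0,\qquad 2\Sigma_2+2\Sigma_1=0,\qquad \Sigma_1+3\Sigma_0=0.
$$
Hence $e_{I'}=-e_I$. If $e_I\ne0$, then $L_I$ is the 4-dimensional space defined by the decomposable 4-vector $e_I$, and so is $L_{I'}$. Then Proposition \ref{tao} applies. So we assume that all $e_I$ vanish.

For a fixed $i$, the five planes $L_{ik}$ then meet pairwise. Planes which meet pairwise either have a common non-zero vector or lie in a 3-dimensional space. Ours span $V$, so they have a common vector $w_i\ne0$.

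By Proposition \ref{potts}, we can assume that $\dim L_I>3$ for some $I=\{i,k,m\}$. If $w_k$ and $w_m$ were independent, we would have $L_{km}=\langle w_k,w_m\rangle\subset L_{ik}+L_{im}$ and $\dim L_I\le3$. So $w_i,w_k,w_m$ are proportional to one vector $w$, and $\dim L_I=4$. If $w_n$ were independent of $w$ for some $n\in I'$, then the plane $\langle w,w_n\rangle$ would contain the three independent vectors $u_{in},u_{kn},u_{mn}$. Hence $w$ lies in all fifteen planes:
$$
w=\alpha_{ik}u_{ik}+\alpha_{ki}u_{ki}\qquad\mbox{for all } i\ne k.
$$

We claim that all $\alpha_{ik}$ are non-zero. Put $\gamma_{ik}=\alpha_{ik}\,w\cdot u_{ik}$. For distinct $i,k,m$, expand $w$ in $L_{im}$ and in $L_{mk}$. This gives
$$
\gamma_{ik}=\alpha_{ik}\alpha_{im}\,u_{ik}\cdot u_{im}=\gamma_{im},\qquad
\gamma_{ik}=\alpha_{ik}\alpha_{mk}\,u_{ik}\cdot u_{mk}=\gamma_{mk}.
$$
So all $\gamma_{ik}$ are equal. Suppose that one of the $\alpha$'s vanishes; then all $\gamma_{ik}$ vanish. For every $k$ there is $i$ with $w\cdot u_{ki}\ne0$. For this $i$ we get $\alpha_{ki}=0$, so $wa_k$ is proportional to $a_i$. Thus multiplication by $w$ permutes the rows up to scalars. All orbits have the same length $\ell\in\{2,3,6\}$, namely the least $\ell$ for which $w^\ell$ is constant. If $\ell$ is even, then $a_1$ and $w^{\ell/2}a_1$ give a real pair of rows. If $\ell=3$, take two columns in which $w$ has the same entry. Their ratio is constant on each of the two orbits, so they form a real pair. This contradiction proves the claim.

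Let $y_{ik}$ be the image of $u_{ik}$ in $V/\langle w\rangle$. By the claim, it spans $L_{ik}/\langle w\rangle$, and the image of $u_{ik}\otimes u_{ki}+u_{ki}\otimes u_{ik}$ is a non-zero multiple of $y_{ik}\otimes y_{ik}$. So the left hand side of (\ref{sym}) maps to a symmetric tensor of rank 3 with image $L_I/\langle w\rangle$. The image of the tensor given by the right hand side lies in $L_{I'}/\langle w\rangle$, which has dimension at most 3. Hence $L_I=L_{I'}$, and Proposition \ref{tao} applies again.
\end{proof}

\subsection{The classification theorem}

\begin{Theorem}\label{main}
The scheme $X(6,6)$ is smooth. It is the disjoint union of
\begin{itemize}
\item the irreducible 4-dimensional variety $M$, on which $\kappa=-1$;
\item $1440$ isolated points equivalent to $S$, at which $\kappa=1$;
\item $720$ isolated points equivalent to $W_+$, at which $\kappa=(2-\sqrt3)^6$;
\item $720$ isolated points equivalent to $W_-$, at which $\kappa=(2+\sqrt3)^6$.
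\end{itemize}
In particular, up to conjugation there are exactly three orthogonal pairs in $sl(6,\C)$ outside the family $M$.
\end{Theorem}
\begin{proof}
By Proposition \ref{mobile}, Corollary \ref{realM} and Proposition \ref{except}, a point of $X$ is either a smooth point lying in $M$ or is equivalent to one of $S,W_+,W_-$. The values of $\kappa$ were computed in section \ref{examples}. They show that the four sets are disjoint.

For a complex Hadamard matrix, $u_{ki}$ is the complex conjugate of $u_{ik}$. So (\ref{tangent}) is the complexification of the space of real first order deformations, whose dimension is called the {\em defect}. The defect of $S$ is zero \cite[Section 5.6.4]{TZ}. Hence $S$ is a reduced isolated point. Its class has 1440 points by Lemma \ref{cube}.

For $W_\pm$ we have $L_{ik}=V\cap\langle\one,\delta_i,\delta_k\rangle$. The conditions (\ref{tangent}) say that the $i$-th coordinate of $t_k$ equals that of $t_i$, for all $i$ and $k$. So all $t_k$ are equal, and the tangent space is zero. The formula for $L_{ik}$ also shows that the stabilizer of $W_\pm$ in $\Sy_6\times\Sy_6$ is the diagonal subgroup. So each of the two classes has 720 points.
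\end{proof}

The theorem describes the family by an equation. It has no parameterization by rational functions.

\begin{Corollary}
The variety $M$ is not unirational.
\end{Corollary}
\begin{proof}
We have seen that $M$ dominates $X_o$ and that $X_o$ dominates $N$. The threefold $N$ has a smooth projective model with trivial canonical bundle \cite{BN}, \cite{HSGS}. So it is not unirational.
\end{proof}

Let ${\cal W}$ be the set of rank 3 projectors in $\C^6$ which are sums of three rank 1 matrices with $\frac16$ on the diagonal. By \cite[Proposition 19]{BZ}, $1-P\in{\cal W}$ for almost all $P\in{\cal W}$. It is suggested there that this may hold for all $P$. It does not.

\begin{Proposition}
The generalized Hadamard matrix
$$
\begin{pmatrix}
1&1&1&1&1&1\\
1&1&1&1&\tau&\tau^{-1}\\
1&1&-2&-2&1-\sqrt3&1+\sqrt3
\end{pmatrix}
$$
admits no fourth row. For the corresponding projector $P=p_1+p_2+p_3\in{\cal W}$ we have $1-P\notin{\cal W}$.
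\end{Proposition}
\begin{proof}
The equations (\ref{had}) are checked directly, using $1-\sqrt3=\tau(1+\sqrt3)$. Let $x$ be a fourth row. From $x\cdot a_1^-=x\cdot a_2^-=0$ we get $x_5=\tau x_6$, so we can take $(x_5,x_6)=(1-\sqrt3,1+\sqrt3)$. Then $x\cdot a_1^-=x\cdot a_3^-=0$ gives $x_3+x_4=0$. Now $a_1\cdot x^-=0$ reads $x_1^{-1}+x_2^{-1}=1$, while $a_3\cdot x^-=0$ reads $x_1^{-1}+x_2^{-1}=-2$. This is a contradiction.

Six rank 1 projectors in $\C^6$ with sum 1 are pairwise orthogonal. So a decomposition of $1-P$ would provide a fourth row.
\end{proof}

\section{Mutually unbiased bases}

Pairs of ordered mutually unbiased bases in $\C^6$, up to phases and unitary transformations, are parameterized by the set $X_{\mathbb R}\subset X$ of dephased matrices with entries of modulus one. Theorem \ref{main} gives a new proof of the dichotomy between Tao's matrix and the 4-parameter family, which is due to \cite{CT1}, \cite{CT2}. It also gives the defect at every point.

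\begin{Theorem}
$X_{\mathbb R}$ is the disjoint union of a compact real analytic manifold of pure dimension 4 and the $1440$ points equivalent to $S$. Every complex Hadamard matrix $A$ of order 6 which is not equivalent to $S$ has defect exactly 4 and satisfies $(\det A)^6=-6^{18}\prod a_{ij}$.
\end{Theorem}
\begin{proof}
$X_{\mathbb R}$ is closed in a compact torus, and it is the fixed locus of the anti-holomorphic involution $A\mapsto\overline{A^-}$ of $X$. Since $|\kappa|=1$ on $X_{\mathbb R}$, it contains no Potts point. The involution fixes $F$, so it preserves the complex manifold $M$. Its fixed locus in $M$ is therefore a non-empty real analytic manifold of real dimension 4. The defect of $A$ is $\dim T_A$, so the remaining claims follow from Theorem \ref{main}.
\end{proof}

{\bf Remark.} There are no four mutually unbiased bases in $\C^6$; computer-assisted proofs are given in \cite{OAI} and \cite{CT2}. The Winnie-the-Pooh conjecture \cite{KT} for $sl(6,\C)$ concerns seven pairwise orthogonal Cartan subalgebras with no unitarity condition. Theorem \ref{main} describes every pair in such a system, but it does not decide whether the system exists.

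\end{document}
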